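\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Books in graphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The booksize of a graph is the largest number of its triangles having an edge
in common. Bollob\'{a}s and Nikiforov showed that if a graph of order $n$ has
more than $n^{2}/4-f(n)n$ edges, each lying in a triangle, then its booksize
is at least $(1-o(1))\,n/(2\sqrt{2f(n)})$, provided that $f(n)\to\infty$ and
$f(n)<n^{c}$ for some $c<2/5$. Starting from one double count, we

1) prove this theorem without any stability argument, for all $f$ with
$f(n)\to\infty$ and $f(n)=o(n^{2/3})$;

2) obtain from the same proof the asymptotic minimum of the booksize when $f$
is a constant at most $3/2$, and for infinitely many larger constants;

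3) give short proofs of the counting inequality and the stability theorem on
which the original argument rests, the latter with better constants and
without the Andr\'{a}sfai--Erd\H{o}s--S\'{o}s theorem.
\end{abstract}

\section{Introduction}

Throughout, $G=G(n,m)$ stands for a simple graph with $n$ vertices and $m$
edges, $\Gamma(u)$ for the neighborhood of a vertex $u$, and $d(u)$ for its
degree. The numbers of triangles and of $4$-cliques in $G$ are $k_{3}$ and
$k_{4}$, and $k_{4}^{(3)}$ is the number of $4$-sets inducing a triangle and
an isolated vertex. An edge $uv$ lies in
$\widehat{d}(uv)=|\Gamma(u)\cap\Gamma(v)|$ triangles, which form a
\emph{book}. The \emph{booksize} $bk(G)$ is the maximum of $\widehat{d}$ over
the edges, or $0$ if there are none.

The subject goes back to Erd\H{o}s \cite{Erd}. Edwards \cite{Edw} and,
independently, Khad\v{z}iivanov and Nikiforov \cite{KN} proved that
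$m>n^{2}/4$ forces $bk(G)>n/6$. Erd\H{o}s and Rothschild asked what happens
with fewer edges if each of them is required to lie in a triangle. For a
positive function $f$, let $\gamma(n,f)$ be the least booksize of such a graph
with $m>\max\{n^{2}/4-f(n)n,\,0\}$. The paper \cite{BN} of Bollob\'{a}s and
Nikiforov culminates in the estimate
\begin{equation}
\gamma(n,f)>(1-\varepsilon)\frac{n}{2\sqrt{2f(n)}}, \label{main}
\end{equation}
where $0<\varepsilon<1$ and $0<c<2/5$ are fixed, $f(n)<n^{c}$, and both $n$
and $f(n)$ are sufficiently large. (The requirement that $f(n)$ be large
appears in the proof of \cite[Theorem 9]{BN} but not in its statement. We
shall see that it is necessary.) Potechin \cite{Pot} later found the order of
magnitude of $\gamma(n,f)$, though not the constant, for $f$ up to $n^{2/3}$.
Fox and Loh \cite{FL} showed that (\ref{main}) fails when $f$ is nearly
linear.

The proof of (\ref{main}) in \cite{BN} has three stages. A count of
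four-vertex subgraphs gives an inequality for $bk(G)$. This inequality and the
theorem of Andr\'{a}sfai, Erd\H{o}s and S\'{o}s \cite{AES} give a large
induced bipartite subgraph. Finally, the vertices outside that subgraph are
examined. Potechin's argument also passes through \cite{AES} and a large
subgraph on the vertices of high degree.

The purpose of this note is to show that no such subgraph is needed. For an
edge $uv$, let $s(uv)$ be the number of vertices adjacent to \emph{both or
neither} of $u$ and $v$. The counting inequality, suitably read, says that $s$
is small on average, and $s(uv)$ directly controls the degree of every vertex
that forms a triangle with $uv$. These two observations replace the structural
part of the argument, and they give the sharp constant up to $f=o(n^{2/3})$.

Section 2 contains the double count and its immediate consequences. In section
3 we reprove the stability theorem of \cite{BN}, which has other applications
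(see, e.g., \cite{LLN}) but is not used afterwards. Section 4 is devoted to
(\ref{main}); its entire proof consists of Theorem \ref{count}, Corollary
\ref{key} and Theorem \ref{thmain}. None of our proofs relies on a quoted
result.

\section{An inequality for the booksize}

Set $S=\sum_{e\in E(G)}s(e)$. Summing
$s(uv)=n-d(u)-d(v)+2\widehat{d}(uv)$ over the edges gives
\begin{equation}
S=nm-\sum_{v}d^{2}(v)+6k_{3}. \label{sum}
\end{equation}
In view of (\ref{sum}), the following statement is exactly
\cite[Theorem 1]{BN}. The count behind it originates in \cite{KN}, and without
its last two terms the inequality is Theorem 1 of Khad\v{z}iivanov \cite{Kh}.
Comparing one vertex with one triangle, as we do, is also the method used for
the spectral analogues in \cite{ZYZZ} and \cite{LLN}, and \cite{LLN} includes
a short proof of Khad\v{z}iivanov's form. We claim no new idea in this step.

\begin{theorem}
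\label{count} Every graph $G=G(n,m)$ satisfies
\[
bk(G)\,S\geq nk_{3}+8k_{4}+2k_{4}^{(3)}.
\]
\end{theorem}

\begin{proof}
Let $T$ be a triangle and $x$ any vertex, possibly on $T$. Split the three
vertices of $T$ into those in $\Gamma(x)$ and the rest. If neither class is
empty, then $x$ is counted in $s(e)$ for exactly one edge $e$ of $T$;
otherwise it is counted for all three. The second case occurs for
$4k_{4}+k_{4}^{(3)}$ of the $nk_{3}$ pairs $(T,x)$. Hence
\[
nk_{3}+8k_{4}+2k_{4}^{(3)}=\sum_{T}\sum_{e\in E(T)}s(e)
=\sum_{e\in E(G)}\widehat{d}(e)s(e)\leq bk(G)\,S. \qedhere
\]
\end{proof}

In \cite{BN} the quantity $S$ is eliminated in favor of $k_{3}$. We do the
opposite. (The degrees are centered at $n/2$ as in \cite[Section 3]{CFS}.)

\begin{corollary}
\label{key} Every graph $G=G(n,m)$ satisfies
\begin{equation}
\left(1-\frac{6\,bk(G)}{n}\right)S+\sum_{v}\left(d(v)-\frac{n}{2}\right)^{2}
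\leq n\left(\frac{n^{2}}{4}-m\right). \label{basic}
\end{equation}
In particular, if $bk(G)\leq n/6$ then $m\leq n^{2}/4$.
\end{corollary}

\begin{proof}
Since $\sum_{v}d(v)=2m$, identity (\ref{sum}) can be written as
\[
S+\sum_{v}\left(d(v)-\frac{n}{2}\right)^{2}
=n\left(\frac{n^{2}}{4}-m\right)+6k_{3},
\]
and $k_{3}\leq bk(G)S/n$ by Theorem \ref{count}. If $bk(G)\leq n/6$, the left
side of (\ref{basic}) is nonnegative.
\end{proof}

Although we shall not need it, the full bound of Edwards
\cite[Corollary 2]{BN} follows just as quickly.

\begin{corollary}
\label{edw} If $m>n^{2}/4$ then $bk(G)\geq 2m/n-n/3$.
\end{corollary}

\begin{proof}
Put $\beta=bk(G)$ and $x=4m/n-n>0$. By (\ref{sum}) and the Cauchy--Schwarz
inequality, $0\leq S\leq 6k_{3}-xm$, so $k_{3}>0$. As $\beta m\geq3k_{3}$,
Theorem \ref{count} yields $nk_{3}\leq\beta S\leq(6\beta-3x)k_{3}$. Thus
$\beta\geq n/6+x/2=2m/n-n/3$.
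\end{proof}

Equality is attained by graphs of Erd\H{o}s, Faudree and Rousseau; see
\cite[Example 4]{BN}.

\begin{example}
\label{efr} For $q\geq4$ and $t\geq1$, let $H_{q,t}$ have vertex set
$\{1,2,3\}\times\{1,\dots,q\}\times\{1,\dots,t\}$, two vertices being adjacent
when they differ in each of the first two coordinates.
\end{example}

This graph has $n=3qt$ vertices, all of degree $2(q-1)t$, and each edge lies
in exactly $(q-2)t=2m/n-n/3$ triangles. So Corollary \ref{edw} is tight for
$q\geq5$. The graph $H_{4,t}$ has $n^{2}/4$ edges, each in exactly $n/6$
triangles.

\section{Stability for graphs with small booksize}

Bollob\'{a}s and Nikiforov \cite[Theorem 6]{BN} proved the next result for
$\alpha<10^{-5}$, remarking that $\alpha<17^{-3}$ suffices, with the weaker
bounds $(1-\alpha^{1/3})n$ for the order and $(1/2-4\alpha^{1/3})n$ for the
minimum degree. We begin as they do, by discarding the vertices of low degree.
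However, there is no need to prove that what remains is bipartite: the
classical averaging proof of Mantel's theorem supplies two independent sets
that cover nearly all of it.

\begin{theorem}
\label{stab} Let $\alpha>0$, and let $G=G(n,m)$ satisfy
\[
m\geq\left(\frac14-\alpha\right)n^{2}\quad\text{and}\quad
bk(G)\leq\left(\frac16-2\alpha^{1/3}\right)n.
\]
Then $G$ has an induced bipartite subgraph with at least
$(1-\frac12\alpha^{1/3})n$ vertices and with minimum degree greater than
$(\frac12-\frac52\alpha^{1/3})n$.
\end{theorem}

\begin{proof}
Put $a=\alpha^{1/3}$; then $a\leq1/12$, as $bk(G)\geq0$. By (\ref{basic}),
$\sum_{v}(d(v)-n/2)^{2}\leq a^{3}n^{3}$, so at most $an/4$ vertices have
degree at most $(1/2-2a)n$. Deleting them leaves a graph $H$ with
\[
e(H)\geq\left(\frac14-a^{3}\right)n^{2}
-\frac{a}{4}\left(\frac12-2a\right)n^{2}
\geq\left(\frac14-\frac a8\right)n^{2}.
\]
There is no triangle $uvw$ in $H$, for otherwise we would have, in $G$,
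\[
|\Gamma(u)\cup\Gamma(v)\cup\Gamma(w)|\geq d(u)+d(v)+d(w)-3\,bk(G)>n.
\]
Since
\[
\sum_{uv\in E(H)}\bigl(d_{H}(u)+d_{H}(v)\bigr)=\sum_{v\in V(H)}d_{H}^{2}(v)
\geq\frac{4e(H)^{2}}{n},
\]
some edge $uv$ of $H$ has $d_{H}(u)+d_{H}(v)\geq4e(H)/n\geq(1-a/2)n$. The
neighborhoods of $u$ and $v$ in $H$ are disjoint independent sets, so together
they induce a bipartite graph omitting at most $an/2$ vertices of $G$. All
degrees in this graph exceed $(1/2-2a)n-an/2$.
\end{proof}

\section{The problem of Erd\H{o}s and Rothschild}

Erd\H{o}s asked for the size of $\gamma(n,f)$ when $f$ is a constant and when
$f$ is a power of $n$. The two questions are treated separately in
\cite[Section 4]{BN}; the following theorem covers both.

\begin{theorem}
\label{thmain} Let $0<f(n)=o(n^{2/3})$, and set
\[
r=r(n)=\max\left\{3,\ 1+\sqrt{2f(n)+1}\right\}.
\]
For every fixed $0<\varepsilon<1$ and all sufficiently large $n$,
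\[
\gamma(n,f)>(1-\varepsilon)\frac{n}{2r}.
\]
\end{theorem}

The plan is to find more than $r^{2}$ vertices of low degree and to delete
them, leaving a graph too dense for its booksize. This ending is taken from
\cite{BN}. The idea of finding such vertices opposite a typical edge, rather
than every edge of a bipartite subgraph, occurs in \cite{Pot}, where it is
applied to a constant fraction of the edges. Inequality (\ref{basic}) lets us
apply it at once to almost all of them.

\begin{proof}
Write $f=f(n)$ and $b=(1-\varepsilon)n/(2r)$. The choice of $r$ ensures that
\[
f\leq r^{2}/2-r,\qquad r=o(n^{1/3}),\qquad 6b\leq(1-\varepsilon)n.
\]
Suppose that, for arbitrarily large $n$, some $G=G(n,m)$ with $m>n^{2}/4-fn$
has every edge in a triangle and $bk(G)\leq b$. Call a vertex \emph{light} if
its degree is at most $n/r$.

By (\ref{basic}) we have $\varepsilon S\leq fn^{2}$. Hence at most
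$frn/\varepsilon^{2}=o(n^{2})$ edges $e$ have $s(e)>\varepsilon n/r$. Let $uv$
be any other edge, and let $uvw$ be a triangle. A neighbor of $w$ is adjacent
to $u$, or to $v$, or to neither, so
\[
d(w)\leq\widehat{d}(uw)+\widehat{d}(vw)+s(uv)
\leq2b+\frac{\varepsilon n}{r}=\frac{n}{r}.
\]
Thus at least $(1-o(1))n^{2}/4$ edges lie inside neighborhoods of light
vertices.

The neighborhood of a light vertex induces a graph of order at most $n/r$ and
maximum degree at most $b$, so it contains at most
$bn/(2r)=(1-\varepsilon)n^{2}/(4r^{2})$ edges. Therefore there are at least
$(1-o(1))r^{2}/(1-\varepsilon)$ light vertices, and for large $n$ this exceeds
$(1+\varepsilon)r^{2}$.

Delete $k=\lceil(1+\varepsilon)r^{2}\rceil$ light vertices. Since $k=o(n)$, we
have $b\leq(n-k)/6$ for large $n$, and Corollary \ref{key} shows that at most
$(n-k)^{2}/4$ edges remain. Consequently
\[
\frac{n^{2}}{4}-fn<m\leq\frac{(n-k)^{2}}{4}+\frac{kn}{r}.
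\]
As $1/2-1/r\geq1/6$ and $k/n\to0$, it follows that
\[
f>k\left(\frac12-\frac1r-\frac{k}{4n}\right)
\geq\bigl(1+\varepsilon-o(1)\bigr)\left(\frac{r^{2}}{2}-r\right),
\]
contradicting $f\leq r^{2}/2-r$.
\end{proof}

The ratio $r/\sqrt{2f}$ tends to $1$ as $f\to\infty$. So Theorem \ref{thmain},
applied with $\varepsilon/2$, proves (\ref{main}) whenever $n$ is large and
$f(n)$ exceeds a constant depending only on $\varepsilon$, with the hypothesis
$f(n)<n^{c}$ relaxed to $f(n)=o(n^{2/3})$. Some lower bound on $f$ is
unavoidable: the graphs $H_{4,t}$ of Example \ref{efr} give
$\gamma(n,f)\leq n/6$ whenever $12\mid n$, so (\ref{main}) is false for $f=1$
and $\varepsilon=1/2$.

For the upper bounds we use a construction of Erd\H{o}s (see
\cite[Example 8]{BN}), adding a few edges so that the count also works for
$q=3$ and $q=4$.

\begin{example}
\label{erd} Let $q\geq3$ and $n\geq q^{2}+2q$. Take a complete bipartite graph
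on $n-q^{2}$ vertices with classes as equal as possible, and divide its
classes as equally as possible into sets $B_{1},\dots,B_{q}$ and
$C_{1},\dots,C_{q}$, respectively. Add vertices $a_{ij}$ for
$1\leq i,j\leq q$, and make $a_{ij}$ adjacent to all of $B_{i}\cup C_{j}$ and
to every $a_{il}$ with $l\neq j$.
\end{example}

Every edge of this graph lies in a triangle. The common neighbors of its ends
comprise at most one of the sets $B_{i},C_{j}$, each of which has size at most
$n/(2q)$, and fewer than $q$ of the added vertices. The number of edges is
\[
\left\lfloor\frac{(n-q^{2})^{2}}{4}\right\rfloor+q(n-q^{2})+q\binom{q}{2}
\geq\frac{n^{2}}{4}-\frac{q(q-2)}{2}\,n+\frac{q^{2}(q^{2}-2q-2)-1}{4},
\]
and the last fraction is positive. Hence
\begin{equation}
\gamma(n,f)\leq\frac{n}{2q}+q\qquad\text{whenever }
f(n)\geq\frac{q(q-2)}{2}. \label{upper}
\end{equation}
Taking $q=\lfloor\sqrt{2f(n)}\rfloor$ and comparing with Theorem \ref{thmain}
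settles the case of growing $f$ in our range.

\begin{corollary}
If $f(n)\to\infty$ and $f(n)=o(n^{2/3})$, then
\[
\gamma(n,f)=(1+o(1))\frac{n}{2\sqrt{2f(n)}}.
\]
In particular, $\gamma(n,n^{c})\sim n^{1-c/2}/(2\sqrt2)$ for $0<c<2/3$.
\hfill$\Box$
\end{corollary}

For a constant $c>0$, put $\sigma(c)=\liminf_{n\to\infty}\gamma(n,c)/n$. It
was shown in \cite{BN} that $\sigma(c)\geq1/(12c+6)$ and that
$\sigma(c)\to1/6$ as $c\to0$. Theorem \ref{thmain} improves the lower bound,
and the graphs $H_{4,t}$ and inequality (\ref{upper}) supply cases of
equality.

\begin{corollary}
If $0<c\leq3/2$ then $\sigma(c)=1/6$. If $c\geq3/2$ then
\[
\sigma(c)\geq\frac{1}{2+2\sqrt{2c+1}},
\]
with equality when $c=q(q-2)/2$ for an integer $q\geq3$; in that case
$\sigma(c)=1/(2q)$. \hfill$\Box$
\end{corollary}

\end{document}
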